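\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Coker}{\operatorname{Coker}\nolimits}
\newcommand{\pd}{\operatorname{pd}\nolimits}
\newcommand{\depth}{\operatorname{depth}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Tatetor}{\operatorname{\widehat{Tor}}\nolimits}
\newcommand{\Tateext}{\operatorname{\widehat{Ext}}\nolimits}
\newcommand{\Id}{\operatorname{Id}\nolimits}
\newcommand{\Ho}{\operatorname{H}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Linear resolutions and vanishing]{Linear resolutions and the vanishing of stable (co)homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

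\begin{abstract}
We give a direct proof of a theorem of Bergh and Jorgensen on the vanishing of stable $\Ext$ and $\Tor$ in equally spaced degrees, for modules of finite complete intersection dimension. The induction on complexity is replaced by the linear resolution of a power of an ideal of variables. By substituting other pure resolutions, we also show that the spacing need not be equal.
\end{abstract}

\maketitle

\section{Introduction}

A rigidity theorem for $\Tor$ deduces the vanishing of many homology modules from the vanishing of a few. The first such theorems, for regular local rings, are due to Auslander \cite{Auslander} and Lichtenbaum \cite{Lichtenbaum}, and Murthy \cite{Murthy} extended them to complete intersections. For a module of finite complete intersection dimension and complexity $c$, Jorgensen \cite{Jorgensen1,Jorgensen2} showed that $c+1$ consecutive vanishing $\Tor$ or $\Ext$ modules, in high enough degrees, force all the later ones to vanish. Bergh \cite{Bergh2} then allowed the degrees to form an arithmetic progression with odd difference $q$.

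The main theorem of Bergh and Jorgensen \cite[Theorems 3.2 and 3.3]{BerghJorgensen} says what remains true with one hypothesis fewer. If stable (co)homology vanishes along such a progression of length $c$, then it goes on vanishing from both ends, in steps of $q+1$. Their proof is an induction on $c$, which starts from the periodicity theorem \cite[Theorem 7.3]{AGP}. Each step passes to a flat extension and to an auxiliary module of finite complete intersection dimension and complexity $c-1$. That module comes from \cite[Lemma 2.1]{Bergh2}, which rests on the existence of an eventually surjective Eisenbud operator \cite[Proposition 7.2]{AGP}, and on results from \cite{Bergh1} about classes that reduce complexity and their powers.

In this paper we prove the theorem without induction on complexity, auxiliary modules of smaller complexity, or periodicity. The point is that the progression in the theorem can be read off from the degrees in a linear resolution. Cohomology is computed by a complex of polynomials in $c$ variables, with coefficients in a bounded graded module. Tensoring this complex with the linear resolution of $(y_1,\dots,y_c)^i$, where the $y_j$ are powers of the variables, gives a sequence of complexes which is exact in high degrees. One dimension shift along this sequence moves $i$ steps up from the progression, and one along the dual sequence moves $i$ steps down.

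The ingredients are classical. The only structural result we quote about resolutions modulo a regular sequence is the construction of Shamash \cite{Shamash} and Eisenbud \cite{Eisenbud}; Lemmas \ref{codim} and \ref{linear} are known, and are proved here in full. Complexes over the ring of cohomology operators were used to study $\Ext$ by Avramov and Buchweitz \cite{AvramovBuchweitz}, and Burke and Walker \cite{BurkeWalker} relate stable cohomology to sheaves on projective space. Our dimension shift is modelled on the Koszul complex proof of Mumford's regularity theorem (cf.\ \cite[Section 1.8]{Lazarsfeld}).

Section 2 contains the preliminaries, and Section 3 the proof of the theorem. In Section 4, which is not needed for that proof, we replace the linear resolution by the pure resolutions of Eisenbud and Schreyer \cite{EisenbudSchreyer}. This allows arbitrary odd gaps, and answers a question from \cite{Bergh2}.

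\section{Complete intersection dimension and higher homotopies}

Local rings are commutative and Noetherian. Let $A$ be such a ring, $M$ a nonzero finitely generated $A$-module, and $N$ any $A$-module. The \emph{complexity} of $M$ is the least integer $c\ge 0$ for which the Betti numbers $\beta_n(M)$ are $O(n^{c-1})$. A \emph{quasi-deformation} $A\to R\leftarrow Q$ consists of a flat local homomorphism $A\to R$ and a presentation of $R$ as the quotient of a local ring $Q$ by a regular sequence. Following \cite{AGP}, we say that $M$ has \emph{finite CI-dimension} if $\pd_Q(R\otimes_AM)<\infty$ for some quasi-deformation.

Such a module has finite Gorenstein dimension by \cite[Theorem 1.4]{AGP}, and so it has a \emph{complete resolution}. This is an exact complex $T$ of finitely generated free modules, with $\Hom_A(T,A)$ exact, which agrees in high degrees with a free resolution of $M$. The modules
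\[
\Tateext^n_A(M,N)=\Ho^n(\Hom_A(T,N)),\qquad \Tatetor_n^A(M,N)=\Ho_n(T\otimes_AN)
\]
do not depend on $T$. They are the usual $\Ext$ and $\Tor$ for $n>\depth A-\depth M$, and they all vanish if $M$ has complexity zero, that is, finite projective dimension. A flat local homomorphism $A\to R$ preserves Betti numbers and complete resolutions, and
\begin{equation}\label{flat}
\Tateext^n_R(R\otimes_AM,R\otimes_AN)\cong R\otimes_A\Tateext_A^n(M,N),
\end{equation}
since each $T_n$ is free of finite rank.

Next we state the construction of Shamash and Eisenbud \cite[Theorems 7.1 and 7.2]{Eisenbud}. Let $R=Q/(x_1,\dots,x_r)$, with $Q$ local and $x_1,\dots,x_r$ a regular sequence, and let $M$ be an $R$-module with a finite free resolution $F$ over $Q$. A \emph{system of higher homotopies} on $F$ is a polynomial $\sigma=\sum_\alpha\sigma_\alpha\chi^\alpha$ in central variables $\chi_1,\dots,\chi_r$, where $\sigma_\alpha$ is an endomorphism of $F$ of degree $2|\alpha|-1$, such that $\sigma_0$ is the differential and
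\[
\sigma^2=(x_1\chi_1+\dots+x_r\chi_r)\Id_F.
\]
Such systems exist, and each of them determines an $R$-free resolution of $M$. Applying $\Hom_R(-,N)$ to that resolution, for any $R$-module $N$, gives the complex
\begin{equation}\label{shamash}
C=R[\chi_1,\dots,\chi_r]\otimes_R\Hom_Q(F,N),\qquad
\partial(g\otimes f)=\sum_\alpha\chi^\alpha g\otimes f\sigma_\alpha,
\end{equation}
in which every $\chi_j$ has degree two. Thus $\Ho^n(C)\cong\Ext_R^n(M,N)$, and $\partial$ is linear over the polynomial ring.

One can arrange that the number of variables equals the complexity. This is \cite[Theorem 5.10]{AGP}, and the argument goes back to \cite{Avramov}.

\begin{lemma}\label{codim}
If the $A$-module $M$ has finite CI-dimension and complexity $c$, then $\pd_Q(R\otimes_AM)<\infty$ for a quasi-deformation $A\to R\leftarrow Q$ in which the regular sequence has length $c$ and the residue field of $R$ is infinite.
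\end{lemma}

\begin{proof}
Start with any quasi-deformation, say $R=Q/(x_1,\dots,x_r)$, for which $M'=R\otimes_AM$ has finite projective dimension over $Q$. After extending scalars to $Q[t]_{\mathfrak nQ[t]}$, where $\mathfrak n$ is the maximal ideal of $Q$, the residue field $k$ of $R$ is infinite. Let $C$ be the complex \eqref{shamash} for $M'$ and $k$. It is free of finite rank over $k[\chi_1,\dots,\chi_r]$, so $\Ho(C)=\Ext_R(M',k)$ is finitely generated. Its Hilbert function is $\beta_n(M)$, so its Krull dimension is $c$. By Noether normalization, after a linear change of variables it is finitely generated over $k[\chi_1,\dots,\chi_c]$. Lift this change to $\mathrm{GL}_r(Q)$, and change the $x_j$ dually, so that $\sum x_j\chi_j$ is preserved. The new $x_j$ are again a regular sequence defining $R$.

Put $Q'=Q/(x_{c+1},\dots,x_r)$. Setting $\chi_1=\dots=\chi_c=0$ in $\sigma$ gives a system of higher homotopies for $x_{c+1},\dots,x_r$, so $C/(\chi_1,\dots,\chi_c)C$ computes $\Ext_{Q'}(M',k)$. The variables form a regular sequence on $C$, and the long exact sequences show that the cohomology stays finitely generated over $k[\chi_1,\dots,\chi_c]$ as we factor them out one by one. At the end they act as zero, so $\Ext_{Q'}(M',k)$ is finite dimensional. Hence $\pd_{Q'}M'<\infty$, and $A\to R\leftarrow Q'$ is as required.
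\end{proof}

\section{Vanishing of stable (co)homology}

In this section $R=Q/(x_1,\dots,x_c)$, where $Q$ is local and $x_1,\dots,x_c$ is a regular sequence with $c\ge1$. We write $k$ for the residue field of $R$, and $P=R[\chi_1,\dots,\chi_c]$ with the variables in degree two. We begin with the linear resolution, which is a special case of the Eagon--Northcott complex \cite{EagonNorthcott}.

\begin{lemma}\label{linear}
Let $q\ge1$ be odd, let $i\ge1$, and put $y_j=\chi_j^{(q+1)/2}$. Then $P/(y_1,\dots,y_c)^i$ has a graded resolution $0\to L_c\to\dots\to L_1\to P$ by free $P$-modules of finite rank, with $L_j$ generated in degree $(i+j-1)(q+1)$.
\end{lemma}

\begin{proof}
Since $P$ is free over $S=R[y_1,\dots,y_c]$, it suffices to treat the minimal graded resolution $L$ of $W=S/(y_1,\dots,y_c)^i$ over $S$. Regrade so that the $y_j$ have degree one. As $W$ is free over $R$, the complex $k\otimes_RL$ is the minimal resolution of $k\otimes_RW$, so we may assume that $R=k$. Now $L_1$ is generated in degree $i$, so by minimality the generators of $L_j$ have degree at least $i+j-1$. The Koszul complex exhibits $L_j\otimes_Sk=\Tor_j^S(W,k)$ as a subquotient of a sum of $\binom cj$ copies of $W(-j)$. Hence the generators have degree at most $i+j-1$, and $L_j=0$ for $j>c$.
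\end{proof}

The next result turns a resolution of this shape into a vanishing criterion.

\begin{proposition}\label{criterion}
Let $W$ be a nonzero graded $P$-module, finitely generated over $R$, with a graded free resolution
\[
L\colon\quad 0\to P(-d_c)^{b_c}\to\dots\to P(-d_1)^{b_1}\to P^{b_0}\to0 .
\]
Let $M$ be a finitely generated $R$-module with $\pd_QM<\infty$, let $N$ be any $R$-module, and let $m\in\mathbb Z$. Then either of the following implies $\Tateext_R^m(M,N)=0$:
\begin{enumerate}
\item[(a)] $\Tateext_R^{\,m-(d_j-j+1)}(M,N)=0$ for $1\le j\le c$;
\item[(b)] $\Tateext_R^{\,m+(d_j-j+1)}(M,N)=0$ for $1\le j\le c$.
\end{enumerate}
\end{proposition}

\begin{proof}
The homology modules of $L$ and $L^*=\Hom_P(L,P)$ are finitely generated over $P$ and killed by a power of each $\chi_j$. So there is an integer $u$ such that $L$ and $L^*$ are exact in each internal degree above $u$. In such a degree they are bounded exact complexes of free $R$-modules, and are therefore split exact.

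Let $T$ be a complete resolution of $M$, and put $M_s=\Coker(T_{s+1}\to T_s)$. For large $s$ this is a syzygy of $M$. As $\pd_QR<\infty$, the exact sequences $0\to M_{s+1}\to T_s\to M_s\to0$ show that $\pd_QM_s<\infty$ for every $s\in\mathbb Z$. Thus $\pd_QM_s\le\depth Q$ by the Auslander--Buchsbaum formula. Form the complex \eqref{shamash} for $M_s$ and $N$ from a minimal $Q$-free resolution, and let $C$ be the result with all degrees raised by $s$. Since $T_{\ge s}$ resolves $M_s$, we have
\[
\Ho^p(C)\cong\Tateext_R^p(M,N)\quad\text{for }p>s.
\]
As a graded module $C=P\otimes_RV$, where $V$ vanishes above degree $s+\depth Q$. Hence $L\otimes_PC=L\otimes_RV$ and $L^*\otimes_PC=L^*\otimes_RV$ are sequences of complexes which are exact in all degrees above $u+s+\depth Q$. Take $s$ so negative that this bound is less than $m-c$, and that $m$ and all the indices in (a) and (b) exceed $s$.

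Discarding the terms of degree less than $m-c$, we obtain exact sequences of complexes
\[
0\to X_c\to\dots\to X_0\to0,\qquad 0\to Y_0\to\dots\to Y_c\to0 .
\]
For $p>m-c$ we have $\Ho^p(X_j)=\Ho^{p-d_j}(C)^{b_j}$ and $\Ho^p(Y_j)=\Ho^{p+d_j}(C)^{b_j}$, where $d_0=0$. Under (a), the modules $\Ho^{m+j-1}(X_j)$ vanish for $1\le j\le c$. If $Z_j$ is the image of $X_j\to X_{j-1}$, then the connecting maps of $0\to Z_{j+1}\to X_j\to Z_j\to0$ are injections
\[
\Ho^m(X_0)=\Ho^m(Z_1)\hookrightarrow\Ho^{m+1}(Z_2)\hookrightarrow\dots\hookrightarrow\Ho^{m+c}(Z_{c+1})=0.
\]
Under (b), the modules $\Ho^{m-j+1}(Y_j)$ vanish for $1\le j\le c$. If $Z_j'$ is the image of $Y_{j-1}\to Y_j$, then the connecting maps of $0\to Z'_j\to Y_j\to Z'_{j+1}\to0$ are surjections
\[
0=\Ho^{m-c}(Z'_{c+1})\twoheadrightarrow\dots\twoheadrightarrow\Ho^{m-1}(Z_2')\twoheadrightarrow\Ho^m(Z_1')=\Ho^m(Y_0).
\]
In both cases $\Ho^m(C)^{b_0}=0$, and $b_0>0$ because $W\neq0$.
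\end{proof}

We can now prove the theorem of Bergh and Jorgensen, first for cohomology.

\begin{theorem}\label{ext}
Over a local ring $A$, let $M$ be a finitely generated module of finite CI-dimension and complexity $c$, and let $N$ be an arbitrary module. Let $n\in\mathbb Z$, and let $q\ge1$ be odd. If $\Tateext_A^{n+jq}(M,N)=0$ for $0\le j\le c-1$, then for every $i\ge1$
\[
\Tateext_A^{n-i(q+1)}(M,N)=0=\Tateext_A^{n+(c-1)q+i(q+1)}(M,N).
\]
\end{theorem}

\begin{proof}
For $c=0$ all the stable cohomology vanishes, so let $c\ge1$. By Lemma \ref{codim}, \eqref{flat} and faithful flatness, we may assume that $A=R$ and $\pd_QM<\infty$. Apply Proposition \ref{criterion} to the resolution in Lemma \ref{linear}, for which
\[
d_j-j+1=i(q+1)+(j-1)q .
\]
When $m=n+(c-1)q+i(q+1)$ the hypothesis is condition (a), and when $m=n-i(q+1)$ it is condition (b).
\end{proof}

Because $N$ is arbitrary, the homology version needs no separate argument.

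\begin{theorem}\label{tor}
Let $A,M,N,c,n$ and $q$ be as in the first two sentences of Theorem \ref{ext}. If $\Tatetor^A_{n+jq}(M,N)=0$ for $0\le j\le c-1$, then for every $i\ge1$
\[
\Tatetor^A_{n-i(q+1)}(M,N)=0=\Tatetor^A_{n+(c-1)q+i(q+1)}(M,N).
\]
\end{theorem}

\begin{proof}
Write $(-)^\vee=\Hom_A(-,E)$, where $E$ is the injective hull of the residue field of $A$. This functor is exact and faithful, and $(T\otimes_AN)^\vee\cong\Hom_A(T,N^\vee)$. Hence $\Tatetor_p^A(M,N)$ vanishes exactly when $\Tateext_A^p(M,N^\vee)$ does. Now apply Theorem \ref{ext} to $N^\vee$.
\end{proof}

\section{Unequal gaps}

Bergh asked at the end of \cite{Bergh2} whether the odd gaps in his theorem may have different lengths, and showed that they may in complexity at most two. Proposition \ref{criterion} reduces this question to the existence of pure resolutions, which Eisenbud and Schreyer proved over every field \cite[Theorem 5.1]{EisenbudSchreyer}. We use the following integral form, from \cite[Theorems 1.2 and 1.9, Corollary 1.5]{BEKS}. Given integers $0=e_0<e_1<\dots<e_c$, there are a standard graded polynomial ring $S$ over $\mathbb Z$ and a complex $0\to G_c\to\dots\to G_0\to0$ of nonzero graded free $S$-modules of finite rank, with $G_j$ generated in degree $e_j$, such that for every field $k$ the complex $k\otimes_{\mathbb Z}G$ is the minimal resolution of a Cohen--Macaulay module.

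\begin{theorem}\label{unequal}
Over a local ring $A$, let $M$ be a finitely generated module of finite CI-dimension and complexity $c\ge1$, and let $N$ be an arbitrary module. Suppose that $\Tateext_A^{n_j}(M,N)=0$ for integers $n_1<\dots<n_c$ whose successive differences are odd. Then for every $i\ge1$
\[
\Tateext_A^{n_1-2i}(M,N)=0=\Tateext_A^{n_c+2i}(M,N).
\]
The same holds for stable $\Tor$.
\end{theorem}

\begin{proof}
As in Section 3, it suffices to treat cohomology, with $A=R$, $\pd_QM<\infty$ and $k$ infinite. Given even integers $0<d_1<\dots<d_c$, take $G$ as above with $e_j=d_j/2$. The Cohen--Macaulay module resolved by $k\otimes_{\mathbb Z}G$ has codimension $c$. Factoring out a maximal regular sequence of linear forms on it gives a linear substitution $S\to k[\chi_1,\dots,\chi_c]$ which turns $G$ into a resolution of a nonzero module of finite length. Lift this substitution to a linear one $S\to P$, and put $L=P\otimes_SG$, with degrees doubled. In each internal degree $L$ is a bounded complex of finitely generated free $R$-modules. So by Nakayama's Lemma, $L$ resolves a nonzero module which is finitely generated over $R$.

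Proposition \ref{criterion} therefore applies to all such $d_1,\dots,d_c$. For $m=n_c+2i$, use (a) with $d_j=m-n_{c+1-j}+j-1$. For $m=n_1-2i$, use (b) with $d_j=n_j-m+j-1$. In both cases $d_1=2i$, and the differences $d_{j+1}-d_j$ are positive and even.
\end{proof}

\begin{corollary}\label{question}
With $A,M,N$ and $c$ as above, let $n_0<\dots<n_c$ be integers whose successive differences are odd. If $\Tateext_A^{n_j}(M,N)=0$ for $0\le j\le c$, then $\Tateext_A^m(M,N)=0$ for all $m\in\mathbb Z$. The same holds for stable $\Tor$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{unequal} to $n_0,\dots,n_{c-1}$ and to $n_1,\dots,n_c$. Since $n_{c-1}$ and $n_c$ have opposite parity, this gives vanishing in all degrees from $n_c$ on. For any $m$, apply the theorem once more, to $c$ consecutive degrees starting at $m+2i\ge n_c$ with $i\ge1$.
\end{proof}

Stable and ordinary (co)homology agree beyond $\depth A-\depth M$, so Corollary \ref{question} answers Bergh's question in the affirmative, for both $\Ext$ and $\Tor$.

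\end{document}
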